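\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\divf}{{\rm div}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\pab}{\pi^{\rm ab}_1}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Class field theory via complete curves]{Class field theory for singular
schemes via complete curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

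\begin{abstract}
We give a short proof of Krishna's reciprocity theorem for 0-cycles on a
projective variety with isolated singularities over a finite field.
The only class field theory it uses is the unramified theory for curves.
It needs no $K$-theory and no resolution of singularities, and it works
whenever the singular locus has codimension at least two.
\end{abstract}

\maketitle

\section{Introduction}
Every closed point of a smooth variety over a finite field has a Frobenius
element in the abelianized fundamental group. Class field theory asks for the
relations among these elements. Artin reciprocity supplies one relation for
each rational function on a complete curve in the variety, and one would like
to know when there are no others.

Throughout, $k$ is a finite field of characteristic $p$, and a bar denotes
base change to an algebraic closure $\ov{k}$. For a connected $k$-scheme $V$,
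we write $\pab(V)^0$ for the kernel of
$\pab(V) \to {\rm Gal}(\ov{k}/k) = \wh{\Z}$. For a projective variety $X$,
we write $\CH_0(X)$ for the Levine-Weibel Chow group (see \S~\ref{sec:LW}) and
$A_0(X)$ for its subgroup of classes of degree zero. If $X$ is smooth,
$\CH_0(X)$ is the usual Chow group, and the question was settled by Kato and
Saito.

\begin{thm}[{\cite[Theorem~1]{KS}}]\label{thm:KS}
If $X$ is smooth, projective and geometrically integral over $k$, the Frobenius
elements define an isomorphism of finite groups $A_0(X) \to \pab(X)^0$.
\end{thm}

\subsection{Main results}
We shall deduce the following theorem directly from the class field theory of
curves.

\begin{thm}\label{thm:Main}
Let $X$ be a projective, geometrically integral $k$-scheme of dimension
$d \ge 2$ whose singular locus has codimension at least two. Sending a closed
point of $X_\reg$ to its Frobenius element defines a homomorphism
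\[
\theta_X \colon \CH_0(X) \to \pab(X_\reg).
\]
It is injective, its image is dense, and it restricts to an isomorphism of
finite groups $\theta^0_X \colon A_0(X) \to \pab(X_\reg)^0$.
\end{thm}

This contains the main theorem of Krishna \cite[Theorem~1.2]{Krishna}, where
$\theta_X$ is constructed under the same hypotheses and the remaining
assertions are made for isolated singularities. It also contains
Theorem~\ref{thm:KS}, which we do not use.

Fix an embedding $X \subset \P^N_k$. By an {\sl ample curve} we mean a smooth
curve contained in $X_\reg$ which is the intersection of $X$ with $d-1$
hypersurfaces.

\begin{cor}\label{cor:Curve}
For $X$ as in Theorem~\ref{thm:Main} and every ample curve $C$, the map
$\Pic(C) \to \CH_0(X)$ is surjective.
\end{cor}

\subsection{Results of Krishna and Ghosh-Krishna}
The proof in \cite{Krishna} begins with surfaces. It identifies $\CH_0(X)$ with
$H^2(X, {\mathcal K}_2)$ and invokes the ramified class field theory of Kato
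and Saito \cite{KS-2}. Finiteness comes from a resolution of singularities and
the $K$-theory of the thickenings of the exceptional divisor. Higher dimensions
are reached through Grothendieck's Lefschetz theorem and Theorem~\ref{thm:KS}.
Morrow \cite[\S~2]{Morrow} obtains the case of surfaces by a $K$-theoretic
comparison with the class field theory of Kerz and Saito \cite{KeS}.

Ghosh and Krishna \cite[Theorems~1.2 and~1.3]{GK} also reduce to surfaces.
They prove that $\theta^0_X$ is always surjective, that it is an isomorphism of
finite groups if the singularities are isolated or if $X$ satisfies $R_3$ and
$S_4$, and that $\theta_X$ is always an isomorphism modulo integers prime to
$p$. We have not found the general case of Theorem~\ref{thm:Main} in the
literature.

Each of these proofs rests on a class field theory already established in
dimension two or more. The proof below does not, and it is the same in all
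dimensions.

\subsection{Wiesend's method}
The closest earlier work in method is that of Wiesend \cite{W-1, W-2}, completed
by Kerz and Schmidt \cite{KSch} and by Kerz \cite{Kerz}, which builds
coverings of a scheme out of coverings of its curves. We take from it the plan
of fibring the variety into curves, and the use of curves which pass through
enough points to see a whole Galois group. In particular,
Proposition~\ref{prop:Glue} adapts Wiesend's effectivity argument
(see \cite[\S\S~1, 3, 4]{KSch}). The idea of controlling abelian covering data
on a Chebotarev set of points also comes from that work.

The existence theorems of \cite{KSch} do not apply here as they stand. They
require coverings of all curves in $X_\reg$, subject to a tameness condition,
while a character of $\CH_0(X)$ visibly provides coverings of the complete
curves only. Our argument is also more elementary. A count of division points
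on Jacobians replaces the specialization theory of the fundamental group, the
Katz-Lang finiteness theorem and the induction on dimension. Moving the
fibration replaces the local study of ramification along curves. The count
itself is a device familiar from the study of orders of reductions of a point
on an abelian variety (see, e.g., \cite{Pink}).

\subsection{Outline}
In \S~\ref{sec:Chow}, we construct $\theta_X$ and produce ample curves through
given points. The substance of Theorem~\ref{thm:Main} is the injectivity of
$\theta_X$. To prove it, we show that every character
$\chi \colon \CH_0(X) \to \Q_\ell/\Z_\ell$ comes from $\pi_1(X_\reg)$.
There are two steps.

In \S~\ref{sec:Vanish}, we sweep out $X$ by complete curves in $X_\reg$ through
a point $z$. A condition on the Frobenius of a point $x$ forces $[x]-[z]$ to
have order prime to $\ell$ in the Jacobian of the curve through $x$. This makes
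$\chi$ vanish on a Chebotarev set. In \S~\ref{sec:CFT}, we show that a
character which vanishes on a Chebotarev set is a Galois character. The reason
is that a homomorphism which kills a coset of a subgroup kills the subgroup.

\section{Chow group of 0-cycles and complete curves}\label{sec:Chow}
From now on, $X \subset \P^N_k$ is as in Theorem~\ref{thm:Main} and
$U = X_\reg$. Since $k$ is perfect, $U$ is smooth. This section collects the
classical theorems that we need and constructs the reciprocity map.

\subsection{Classical results}
Let $V$ be a smooth connected $k$-scheme. A closed point $x \in V$ determines
a conjugacy class in $\pi_1(V)$. We call its members the {\sl Frobenius
elements} of $x$ and write $F_x$ for any of them. We shall use the following
five theorems.

\begin{enumerate}
\item[(A)] {\sl Class field theory for curves} \cite[Chapter~VI]{Serre-1}.
For a smooth projective connected curve $C$ over $k$, the rule
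$[x] \mapsto F_x$ defines a map $\theta_C \colon \Pic(C) \to \pab(C)$ which
identifies $\pab(C)$ with the profinite completion of $\Pic(C)$. It restricts
to an isomorphism of finite groups $\Pic^0(C) \to \pab(C)^0$.

\item[(B)] {\sl Chebotarev density} \cite[Theorem~7]{Serre-2}.
If $\dim(V) \ge 1$, the Frobenius elements of closed points are dense in
$\pi_1(V)$.

\item[(C)] {\sl Bertini theorem over $k$} \cite[Theorem~1.2]{Poonen}.
Let $Y \subset \P^N_k$ be a smooth subscheme of pure dimension $m \ge 1$, and
let $T \subset Y$ and $T' \subset \P^N_k \setminus Y$ be finite sets of closed
points. There is a hypersurface $H$ containing $T$ and missing $T'$ such that
$Y \cap H$ is smooth of dimension $m-1$. (In the cited theorem, prescribe a
nonzero value at each point of $T'$, and the value zero with a nonzero
differential along $Y$ at each point of $T$.)

\item[(D)] {\sl Connectedness} \cite[Theorem~2.1]{FL}.
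Over an algebraically closed field, let $Y \to \P^N$ be a finite morphism with
$Y$ irreducible. The inverse image of an intersection of fewer than $\dim(Y)$
hypersurfaces is connected. (The cited statement is for hyperplanes. Raise the
equations to a common degree and use a Veronese embedding.)

\item[(E)] {\sl Purity} \cite[Expos{\'e}~X, Th{\'e}or{\`e}me~3.1]{SGA-1}.
A continuous character of finite order of the absolute Galois group of $k(V)$
factors through $\pi_1(V)$ if it is unramified at all points of $V$ of
codimension one.
\end{enumerate}

A {\sl Chebotarev set} in $V$ is the set of closed points which have a
Frobenius element in a given nonempty open subset $\Omega \subset \pi_1(V)$.

\subsection{Rational equivalence}\label{sec:LW}
We use the definition of \cite{LW} in the form adopted in \cite{Krishna} and
\cite{GK}. A {\sl Cartier curve} is a reduced closed subscheme $C \subset X$ of
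pure dimension one such that $C \cap X_\sing$ is finite and the ideal of $C$ is
generated by a regular sequence at each point of $C \cap X_\sing$. If
$f \in k(C)^\times$ is a unit at these points, let $\divf(f)$ be the sum of the
divisors of $f$ on the components of $C$. It lies in the group $\sZ_0(U)$ of
0-cycles on $U$. These divisors generate a subgroup $\sR_0(X)$, and
$\CH_0(X) = \sZ_0(U)/\sR_0(X)$.

The next lemma says that curves through singular points are superfluous. It is
known (see \cite[\S~2]{BS} and, over finite fields, \cite[\S~2.2]{GK}). We
include a direct proof.

\begin{lem}\label{lem:Move}
The group $\sR_0(X)$ is generated by the divisors of rational functions on
complete integral curves contained in $U$.
\end{lem}
\begin{proof}
Such curves are Cartier. Conversely, let $C$ and $f$ be as above, and let $\sI$
be the ideal sheaf of $C$. Add to $C \cap X_\sing$ a general closed point of
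each component of $C$. We get a finite set $\Sigma$ such that, for each
$x \in \Sigma$, the function $f$ is a unit at $x$ and $\sI \otimes k(x)$ has
dimension $d-1$.

For $m \gg 0$, the values of a global section of $\sI(m)$ can be prescribed at
finitely many given closed points. We can therefore choose successively
sections $s_i$ of $\sI(m_i)$, for $1 \le i \le d-2$, which are linearly
independent in $\sI \otimes k(x)$ for each $x \in \Sigma$, and such that $s_i$
does not vanish identically on any positive-dimensional component of
$X_\sing \cap \{s_1 = \dots = s_{i-1} = 0\}$. Let $Y \subset X$ be their common
zero scheme. Since $\dim(X_\sing) \le d-2$, the set
$\Sigma' = \Sigma \cup (Y \cap X_\sing)$ is finite.

Let $R$ be the semilocal ring of $Y$ at $\Sigma'$. By Nakayama's lemma, the
ideal of $C$ in $R$ is generated by one element $g$. As $R$ is semilocal,
$f \in (R/gR)^\times$ lifts to some $u \in R^\times$. At a generic point of
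$C$, the local ring of $Y$ has dimension at least one and maximal ideal $(g)$,
so it is a discrete valuation ring. Hence each component of $C$ lies on exactly
one component of $Y$, and the latter is a surface.

Let $Y_1$ be one of these integral surfaces, and let $C_1$ be the union of the
components of $C$ lying on it. On $Y_1$ we have $\divf(g) = [C_1] + Z$, where
the support of the 1-cycle $Z$ misses $\Sigma'$. The support of the principal
Cartier divisor $D$ defined by $u$ on $Y_1$ also misses $\Sigma'$. By
\cite[Corollary~2.4.1]{Fulton}, the class
\[
D \cdot \divf(g) = \divf(f|_{C_1}) + D \cdot Z
\]
is rationally trivial on $|D|$. Since $D$ is principal, $D \cdot Z$ is
rationally trivial on $|Z|$. So $\divf(f|_{C_1})$ is rationally trivial, in the
usual sense, on the complete scheme $|D| \cup |Z| \subset U$. Summing over the
surfaces $Y_1$ proves the lemma.
\end{proof}

\subsection{The reciprocity map}\label{sec:Rec}
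Define $\theta_X \colon \sZ_0(U) \to \pab(U)$ by $[x] \mapsto F_x$. Let
$\nu \colon C \to U$ be a $k$-morphism from a smooth projective connected
curve. The push-forward of cycles induces a map
$\nu_* \colon \Pic(C) \to \CH_0(X)$ by \cite[Proposition~1.4]{Fulton}. If a
closed point $y \in C$ has image $x$ and $e = [k(y):k(x)]$, then
$\nu_*[y] = e[x]$ and $\nu_*F_y = eF_x$. Therefore
\begin{equation}\label{eqn:Comp}
\theta_X \circ \nu_* = \nu_* \circ \theta_C
\end{equation}
on 0-cycles. Apply this to the normalizations of the curves in
Lemma~\ref{lem:Move}. By (A), we find that $\theta_X$ kills $\sR_0(X)$. This
defines $\theta_X$ on $\CH_0(X)$. Its composite with $\pab(U) \to \wh{\Z}$ is
the degree, so it restricts to $\theta^0_X \colon A_0(X) \to \pab(U)^0$.

\subsection{Ample curves}
The codimension of $X_\sing$ guarantees a good supply of complete curves
in $U$.

\begin{lem}\label{lem:Ample}
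Every finite set $T$ of closed points of $U$ lies on an ample curve. Every
ample curve $C$ is geometrically connected, and $\pi_1(C) \to \pi_1(U)$ is
surjective.
\end{lem}
\begin{proof}
Choose $H_1, \dots, H_{d-1}$ successively by (C). At the $i$th step, take
$Y = U \cap H_1 \cap \dots \cap H_{i-1}$, and let $T'$ consist of one closed
point on each component of $X_\sing \cap H_1 \cap \dots \cap H_{i-1}$. The
dimension of this last set drops at each step until the set is empty. So
$X \cap H_1 \cap \dots \cap H_{d-1}$ misses $X_\sing$ and is an ample curve
containing $T$.

Let $C$ be any ample curve and $U' \to \ov{U}$ a connected finite {\'e}tale
covering. Applying (D) to the normalization of $\ov{X}$ in the function field
of $U'$, we see that $U' \times_{\ov{U}} \ov{C}$ is connected. Thus $\ov{C}$ is
connected and $\pi_1(\ov{C}) \to \pi_1(\ov{U})$ is surjective. Hence so is
$\pi_1(C) \to \pi_1(U)$.
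\end{proof}

\section{Characters of the Chow group}\label{sec:Vanish}
We fix a prime $\ell$, which may be $p$, and a homomorphism
$\chi \colon \CH_0(X) \to \Q_\ell/\Z_\ell$. We do not assume that $\chi$ has
finite order. We write $\chi(x)$ for $\chi([x])$. This section shows that
$\chi$ vanishes on a Chebotarev set.

\subsection{Division points on abelian schemes}
We need one fact about finite morphisms \cite[Chapter~II, Lemma~4.8]{Messing}:
if $W \to S$ is finite and locally free, and all its geometric fibres have the
same number of points, then it factors as a radicial surjection $W \to W'$
followed by a finite {\'e}tale map $W' \to S$. This matters only for
$\ell = p$. For other primes, the scheme $W$ below is already {\'e}tale
over $S$.

\begin{lem}\label{lem:Division}
Let $S$ be a smooth connected $k$-scheme and $J \to S$ an abelian scheme whose
geometric fibres all have the same number of $\ell$-torsion points. Let
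$P \in J(S)$ be a section which vanishes at some closed point $s_0$. Then
$P(s)$ has order prime to $\ell$ for all $s$ in some Chebotarev set in $S$.
\end{lem}
\begin{proof}
For a closed point $s$, let $A_s$ be the finite group $J_s(k(s))$. Choose a
power $n$ of $\ell$ with $n > \#A_{s_0}$. Let $W \subset J$ be the inverse
image of the section $P$ under multiplication by $n$. It is finite and locally
free over $S$. Multiplication by $\ell$ is surjective on each geometric fibre
of $J$, with kernel of constant order. So the geometric fibres of $W$ all have
the same number of points, and we get $W \to W' \to S$ as above.

Let $M$ be the finite $\pi_1(S)$-set corresponding to $W'$. As $W \to W'$ is
bijective on geometric points, the number of fixed points of $F_s$ on $M$ is
\[
N(s) = \#\{Q \in A_s \mid nQ = P(s)\}.
\]
Let $\Omega \subset \pi_1(S)$ be the set of elements having at least one fixed
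point on $M$, but fewer than $n$. It is open, and it contains $F_{s_0}$ because
$P(s_0) = 0$ and $\#A_{s_0} < n$.

Suppose that $F_s \in \Omega$. Since $N(s) > 0$, we have $P(s) \in nA_s$ and
$\#A_s[n] = N(s)$. Since $N(s) < n$, the group $A_s$ has no element of order
$n$. So $n$ kills the $\ell$-primary part of $A_s$, and $nA_s$ has order prime
to $\ell$.
\end{proof}

\subsection{Vanishing on a Chebotarev set}
We apply the lemma to the Jacobians of a family of linear sections of $X$. The
divisor $E$ in the next statement will serve to rule out ramification.

\begin{prop}\label{prop:Vanish}
For every prime divisor $E \subset X$, there is an open subset $V \subset U$
meeting $E$ such that $\chi$ vanishes on a Chebotarev set in $V$.
\end{prop}
\begin{proof}
Choose general linear forms $h_1, \dots, h_d$ over $\ov{k}$. By the classical
Bertini theorem, $h_1, \dots, h_{d-1}$ cut out on $\ov{X}$ a smooth curve
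contained in $\ov{U}$. The set $Z = \ov{X} \cap \{h_1 = \dots = h_d = 0\}$ is
finite, nonempty and disjoint from $\ov{E}$. Pick $z \in Z$, and let $k'$ be a
finite extension of $k$ over which $z$ and the $h_i$ are defined. Let
$\zeta \in \CH_0(X)$ be the push-forward of the point
$z \colon \Spec(k') \to U$. Replacing $k'$ by an extension of degree $m$
multiplies $\zeta$ by $m$. As $\Q_\ell/\Z_\ell$ is a torsion group, we may thus
assume that $\chi(\zeta) = 0$.

\smallskip
{\sl The family.}
For $b \in \A^{d-1}_{k'}$, let $C_b$ be the linear section of $X_{k'}$ given by
\[
h_i = b_i h_d \qquad (1 \le i \le d-1).
\]
By the Jacobian criterion and properness, these form a smooth projective family
of curves $S \to B$ over an open neighborhood $B$ of the origin, with
$S \subset U_{k'} \times_{k'} B$. The fibres are geometrically connected by
(D), so $S$ is smooth and connected. The point $z$ gives a section of
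$S \to B$. The relative Jacobian $J = \Pic^0_{S/B}$ is an abelian scheme
\cite[\S~9.4, Proposition~4]{BLR}. After replacing $B$ by a dense open subset,
we may assume that the geometric fibres of the finite $B$-scheme $J[\ell]$ all
have the same number of points \cite[9.7.8]{EGA}.

\smallskip
{\sl The open set.}
Where $h_d \ne 0$, a point of $C_b$ determines $b$. So the projection
identifies $S \cap \{h_d \neq 0\}$ with an open subscheme $Y$ of $U_{k'}$. Each
component of $E_{k'}$ is projective of dimension $d-1$ and hence meets every
$C_b$. It does so where $h_d \ne 0$, because it misses $Z$. Therefore $Y$
contains every point of $U_{k'}$ above the generic point of $E$. Let
$V \subset U$ be the complement of the image of $U_{k'} \setminus Y$. Then $V$
is open, it meets $E$, and $V_{k'} \subset Y \subset S$.

\smallskip
{\sl The Chebotarev set.}
The Abel-Jacobi map $P(s) = [s] - [z]$ is a section of $J \times_B S \to S$
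which vanishes along $z$. Lemma~\ref{lem:Division} gives a nonempty open subset
of $\pi_1(S)$. Let $\Omega$ be its inverse image under the surjection
$\pi_1(V_{k'}) \to \pi_1(S)$. Since $\pi_1(V_{k'})$ is an open subgroup of
$\pi_1(V)$, we may regard $\Omega$ as a nonempty open subset of $\pi_1(V)$.

Let $x \in V$ be a closed point with a Frobenius element in $\Omega$. This
element lies in $\pi_1(V_{k'})$, so it is a Frobenius element of a point
$s \in V_{k'}$ above $x$ with $k(s) = k(x)$. Let
$C = S \times_B \Spec(k(s))$, and let $\nu \colon C \to U$ be the projection.
By the choice of $\Omega$, the class $P(s) \in \Pic^0(C)$ has order prime to
$\ell$. Hence $\chi$ kills
\[
\nu_*P(s) = [x] - [k(s):k']\,\zeta.
\]
As $\chi(\zeta) = 0$, we get $\chi(x) = 0$.
\end{proof}

\section{Class field theory for the regular locus}\label{sec:CFT}
We keep $\ell$ and $\chi$ as in \S~\ref{sec:Vanish}. Characters of profinite
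groups are understood to be continuous, with values in the discrete group
$\Q_\ell/\Z_\ell$.

\subsection{The existence theorem}
We first recognize $\chi$ as a Galois character on an open subset of $U$, and
then on all of $U$.

\begin{prop}\label{prop:Glue}
Suppose that $\chi$ vanishes on a Chebotarev set in a nonempty open subset
$V \subset U$. Then there is a character $\psi$ of $\pi_1(V)$ such that
$\psi(F_x) = \chi(x)$ for all closed points $x \in V$.
\end{prop}
\begin{proof}
A nonempty open subset of $\pi_1(V)$ contains a coset of an open normal
subgroup. So there are a finite quotient $G$ of $\pi_1(V)$ and an element
$\gamma \in G$ such that $\chi(x) = 0$ whenever a Frobenius element of $x$ maps
to $\gamma$. By (B), we can choose a finite set $T$ of closed points of $V$
whose Frobenius elements represent all conjugacy classes of $G$.

Let $C$ be any ample curve containing $T$. The image of
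$\rho \colon \pi_1(C \cap V) \to G$ meets every conjugacy class. A finite group
is not the union of the conjugates of a proper subgroup, so $\rho$ is
surjective.

The pull-back of $\chi$ to the finitely generated group $\Pic(C)$ has finite
image. By (A), it comes from a character of $\pi_1(C)$. We thus have a
character $\chi_C$ of $\pi_1(C \cap V)$ with $\chi_C(F_x) = \chi(x)$ for all
closed points $x \in C \cap V$. It kills the Frobenius elements in the nonempty
open coset $\rho^{-1}(\gamma)$. By (B), it kills the whole coset, and therefore
it kills ${\rm Ker}(\rho)$. Hence $\chi_C = \psi \circ \rho$ for a character
$\psi$ of $G$.

We now have $\psi(F_x) = \chi(x)$ for all closed points $x \in C \cap V$. The
equations with $x \in T$ already determine $\psi$, so $\psi$ does not depend on
$C$. By Lemma~\ref{lem:Ample}, we can choose $C$ to pass through any given
closed point of $V$ as well. The proposition follows.
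\end{proof}

\begin{thm}\label{thm:Exist}
There is a character $\psi$ of $\pab(U)$ with $\chi = \psi \circ \theta_X$.
\end{thm}
\begin{proof}
For each prime divisor $E \subset X$, Propositions~\ref{prop:Vanish}
and~\ref{prop:Glue} give an open subset $V_E \subset U$ meeting $E$ and a
character $\psi_E$ of $\pi_1(V_E)$ with $\psi_E(F_x) = \chi(x)$ for all closed
points $x \in V_E$. By (B), any two of them agree on $\pi_1(V_E \cap V_{E'})$.
So they all define the same character $\psi$ of the absolute Galois group of
$k(X)$. It is unramified at the generic point of every $E$, since this point
lies in $V_E$. By (E), it is a character of $\pab(U)$.

Fix one $E$. The homomorphisms $\chi$ and $\psi \circ \theta_X$ agree on the
closed points of $V_E$, and these generate $\CH_0(X)$. Indeed, by
Lemma~\ref{lem:Ample}, any closed point $x \in U$ lies on an ample curve $C$
which meets $V_E$. On the smooth connected curve $C$, the point $x$ is linearly
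equivalent to a divisor avoiding the finite set $C \setminus V_E$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The maps $\theta_X$ and $\theta^0_X$ were constructed in \S~\ref{sec:Rec}, and
$\theta_X$ has dense image by (B). The homomorphisms to
$\Q/\Z = \bigoplus_\ell \Q_\ell/\Z_\ell$ separate the elements of any abelian
group. So Theorem~\ref{thm:Exist}, applied to all $\ell$ and all $\chi$, shows
that $\theta_X$ is injective.

Let $C$ be an ample curve. By Lemma~\ref{lem:Ample}, the map
$\pab(C) \to \pab(U)$ is surjective. It commutes with the maps to $\wh{\Z}$, so
$\pab(C)^0 \to \pab(U)^0$ is surjective too. By (A) and \eqref{eqn:Comp}, the
composite
\begin{equation}\label{eqn:Onto}
\Pic^0(C) \to A_0(X) \xrightarrow{\theta^0_X} \pab(U)^0
\end{equation}
is therefore a surjection from a finite group. It follows that the injective
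map $\theta^0_X$ is an isomorphism of finite groups.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Curve}]
The first map in \eqref{eqn:Onto} is surjective, because the composite is
surjective and $\theta^0_X$ is injective. Moreover, the geometrically connected
curve $C$ has a divisor of degree one by (A).
\end{proof}

\end{document}
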